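\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{Volume preserving maps with the same curl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer an open question on maps with prescribed Jacobian determinant, curl and
boundary values. In odd dimensions, two maps with the same data and nowhere vanishing
Jacobian determinant need not agree on any open set:
\smallskip

\noindent{\bf Theorem.} Let $n\ge 3$ be odd, $0<\gamma<1$, and let $B\subseteq\R^n$ be
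the unit ball. There are two volume preserving $C^{1,\gamma}$ diffeomorphisms of
$\overline B$ which have the same curl and the same boundary values, and which differ at
almost every point. Both can be taken arbitrarily close to a fixed rotation.
\end{abstract}

\section{Introduction}

\subsection{The uniqueness problem}

For a $C^1$ map $F$ from a subset of $\R^n$ to $\R^n$, write $\curl F=DF-DF^{T}$. Let $B$
be the open unit ball. We consider pairs $F,G\in C^1(\overline B;\R^n)$ such that
\begin{equation}\label{data}
\det DF=\det DG \ \text{ and }\ \curl F=\curl G \ \text{ in } B,\qquad
F=G\ \text{ on }\partial B .
\end{equation}
Whether (\ref{data}) forces $F=G$ is a question from grid generation, where maps are
computed from their Jacobian determinant and curl (see \cite{CL,ZCCL}). The closest
earlier work is the recent paper \cite{JC}, which contains both uniqueness theorems and
counterexamples.

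In even dimensions there is an elementary source of non-uniqueness (compare the
reflection pairs of \cite{JC}). If $J$ is an invertible antisymmetric matrix and $S$ is
symmetric, then transposition gives $\det(J+S)=\det(-J+S)=\det(J-S)$. Hence the maps
$Jx\pm\epsilon\nabla(1-|x|^2)^2$ satisfy (\ref{data}). For small $\epsilon>0$ their
Jacobian determinant has no zeros, and inside $B$ they agree only at the origin. In odd
dimensions no such $J$ exists, and the following is posed as Problem (b) in
\cite[Section 9]{JC}.
\medskip

\noindent{\bf Question.} {\em Let $n$ be odd. Can two maps in $C^1(\overline B;\R^n)$
satisfy (\ref{data}), with a Jacobian determinant that has no zeros on $\overline B$, and
coincide on no nonempty open subset of $B$?}
\medskip

For $n=1$ the answer is trivially negative. We show that it is positive for every other
odd $n$.

\subsection{The connection to unique continuation}

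Let us explain why the parity of $n$ matters. If (\ref{data}) holds, then
$F-G=\nabla\psi$ for a function $\psi$ which vanishes on $\partial B$ together with its
gradient, and
\begin{equation}\label{linear}
\sum_{i,j}A_{ij}\,\partial_i\partial_j\psi=0,\qquad
A=\int_0^1\cof\big((1-t)DG+tDF\big)\,dt .
\end{equation}
On $\partial B$ we have $A\nu=(\cof DG)\nu$, where $\nu$ is the unit normal. If $\det DG$
has no zeros, then neither does this vector field. When $n$ is odd it therefore cannot be
everywhere tangent to the sphere, so an open part of $\partial B$ is non-characteristic
for (\ref{linear}). A pair as in the Question must violate uniqueness for the Cauchy
problem at every point of that part.

Write $n=2k+1$, identify $\R^n$ with $\C^k\times\R$, and let
\[
R(y,z)=(iy,z).
\]
For $n=3$ this is a quarter turn. Our result is the following.

\begin{theorem}\label{main}
Let $n\ge3$ be odd and let $\Omega\subseteq\R^n$ be a nonempty bounded open set. For every
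$0<\gamma<1$ and $\epsilon>0$ there are $C^{1,\gamma}$ diffeomorphisms $F,G$ of $\R^n$ such
that:
\begin{enumerate}
\item $\det DF=\det DG=1$ and $\curl F=\curl G$ on $\R^n$;
\item $F=G=R$ outside $\Omega$;
\item $F(x)\ne G(x)$ for almost every $x\in\Omega$;
\item $\|F-R\|_{C^{1,\gamma}}<\epsilon$ and $\|G-R\|_{C^{1,\gamma}}<\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The case $\Omega=B$ answers the Question.
\item In $\R^3$, two real-analytic maps with the same data coincide if their Jacobian
matrices stay close enough to one rotation
(\cite[Corollary 1.6(a) and Remark 6.6]{JC}). By Clause (4), this fails for
$C^{1,\gamma}$ maps, however close they are required to be.
\item In $\R^3$ the quarter turn cannot be replaced by a rotation through a smaller angle.
Near such a rotation the symmetric part of $A$ is positive definite, and the maximum
principle for (\ref{linear}) gives $\psi=0$.
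\end{enumerate}
\end{remark}

\subsection{The general strategy}

We look for maps that commute with the unitary group of $\C^k$. Such a map is described
by a map of the variables $v=|y|^{2k}$ and $z$, together with an angle by which each sphere
$\{v,z\text{ constant}\}$ is turned. The Jacobian determinant does not depend on this
angle, so the angle is free to be used for matching the curls. After describing the planar
map by a generating function, as in Hamiltonian mechanics, we are left with the single
equation
\begin{equation}\label{planar}
K_{zz}=m\,K_{xx},
\end{equation}
in which both $K$ and $m$ are at our disposal. We need them to vanish outside a square,
with $K_{xx}\ne0$ almost everywhere inside it.

Equation (\ref{planar}) restricts $K$ only at the zeros of $K_{xx}$. We regard $z$ as time,
so that these are the inflection points of a moving graph. In Section \ref{sec-moves} we
give three ways of deforming a graph from rest to rest, and combine them to split one
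arch of the graph into three.

In Section \ref{sec-solution} we repeat the splitting infinitely often in finite time,
reducing the amplitude at each step. Since the arches become narrow, the coefficient $m$
tends to zero along with its gradient. The idea of extinguishing a solution by passing to
ever higher frequencies goes back to the counterexamples to unique continuation of Cohen,
Pli\'s and Miller (see \cite[Section 13.6]{Ho}, \cite{Pl}, \cite{Mi}). We do not use their
results, nor those of \cite{JC}.

In Section \ref{sec-main} we pass from the plane to $\R^n$ and prove Theorem \ref{main}.

\section{Preliminaries}

\subsection{Notation}

``Smooth'' means $C^\infty$, up to the boundary when the domain is closed. The norm
$\|u\|_{C^{1,\gamma}}$ is the sum of $\sup|u|$, $\sup|Du|$ and the $\gamma$-H\"older
seminorm of $Du$. We fix a smooth function $\theta:[0,1]\to[0,1]$ which equals $0$ near $0$
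and $1$ near $1$.

\subsection{Concave interpolation}

\begin{lemma}\label{concave}
Let $a<b$. Let $f$ be smooth on $[a,a+\eta]$ with $f''<0$ on $(a,a+\eta]$, and let $g$ be
smooth on $[b-\eta,b]$ with $g''<0$ on $[b-\eta,b)$. Assume that
\[
f'(a)>\frac{g(b)-f(a)}{b-a}>g'(b).
\]
Then there is a smooth $h$ on $[a,b]$, with $h''<0$ on $(a,b)$, which equals $f$ near $a$
and $g$ near $b$.
\end{lemma}

\begin{proof}
We need a smooth function $p=-h''$, positive on $(a,b)$, equal to $-f''$ near $a$ and to
$-g''$ near $b$, with the two moments
\[
\int_a^b p=f'(a)-g'(b),\qquad \int_a^b(b-x)\,p(x)\,dx=f(a)+f'(a)(b-a)-g(b).
\]
By assumption, the first number is positive and the ratio of the second to the first lies
in $(0,b-a)$. So this pair lies in the open cone spanned by the moments of two non-negative
bump functions supported in $(a,b)$, one concentrated near each endpoint. Take a smooth
$p_0$, positive on $(a,b)$, with the required germs and a sufficiently small integral.
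Adding a positive combination of the two bumps to $p_0$ gives $p$.
\end{proof}

We will also apply the lemma to continue an affine function by a strictly concave or
strictly convex one. For this, take as the germ at $a$ the affine function plus
$\mp e^{-1/(x-a)}$, and similarly at $b$.

\subsection{Jacobians of equivariant maps}

\begin{lemma}\label{jacobian}
Let $v=|y|^{2k}$ and $\Phi(y,z)=(c(v,z)\,y,\ Z(v,z))$, where $c$ is a complex valued $C^1$
function without zeros and $Z$ is a real valued $C^1$ function. Then for $y\ne0$,
\[
\det D\Phi=\frac{\partial(|c|^{2k}v,\ Z)}{\partial(v,z)} .
\]
\end{lemma}

\begin{proof}
Multiplication by a complex constant of modulus one has determinant $1$, so we may assume
that $c>0$ at the given point. Let $r=|y|$. The differential of $\Phi$ multiplies the
tangent space of the sphere $\{r,z\text{ constant}\}$ by $c$. On the quotient by that space
it is the differential of $(r,z)\mapsto(|c|r,Z)$. Hence
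$\det D\Phi=|c|^{2k-1}\,\partial(|c|r,Z)/\partial(r,z)$, which is the stated formula.
\end{proof}

\section{Moving inflection points}\label{sec-moves}

The aim of this section is Proposition \ref{split}, on which the construction rests.

\subsection{Transitions}

\begin{definition}
Let $H_0,H_1$ be smooth functions on an interval $I$. A {\em transition from $H_0$ to
$H_1$} is a smooth function $K(x,z)$ on $I\times[0,1]$ such that:
\begin{enumerate}
\item $K(\cdot,z)=H_0$ for $z$ near $0$, and $K(\cdot,z)=H_1$ for $z$ near $1$;
\item for every $z$, the zeros of $K_{xx}(\cdot,z)$ are isolated in $I$;
\item $K_{zz}=mK_{xx}$ for some smooth function $m$ on $I\times[0,1]$.
\end{enumerate}
We call $m$ the {\em coefficient} of $K$.
\end{definition}

By (2) the coefficient is unique, and it vanishes on every open set on which $K$ does not
depend on $z$. In particular it vanishes for $z$ near $0$ and $1$. So transitions can be
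concatenated, after an affine change of $z$.

The first kind of transition leaves the inflection points where they are.

\begin{lemma}\label{fixed}
Assume that $H_0''$ and $H_1''$ have the same zeros, all of them simple, and the same sign
elsewhere. Assume also that $H_0=H_1$ at these zeros. Then
\[
K=(1-\theta(z))H_0+\theta(z)H_1
\]
is a transition from $H_0$ to $H_1$.
\end{lemma}

\begin{proof}
For each $z$, the function $K_{xx}(\cdot,z)$ has the same zeros as $H_0''$. Let $p$ be one
of them. The numbers $H_0'''(p)$ and $H_1'''(p)$ are nonzero and of the same sign, so near
$\{p\}\times[0,1]$ the function $K_{xx}$ is $x-p$ times a smooth function without zeros.
The function $K_{zz}=\theta''\cdot(H_1-H_0)$ is also divisible by $x-p$. Hence
$K_{zz}/K_{xx}$ extends smoothly.
\end{proof}

\subsection{Splitting an arch}

\begin{definition}
A {\em wave} is a smooth function $H\not\equiv0$ on an interval such that $H''=-qH$ for
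some smooth $q>0$. Its zeros are called {\em nodes}. An {\em arch} is a wave on a compact
interval whose nodes are exactly the two endpoints.
\end{definition}

The nodes of a wave $H$ are simple zeros of both $H$ and $H''$. Thus Lemma \ref{fixed}
applies to any two waves with the same nodes and the same signs.

\begin{proposition}\label{split}
Let $H$ be an arch on $I$. There is a transition from $H$ to a wave whose nodes are the
endpoints of $I$ and the two points which trisect $I$. It can be chosen to equal $H$, for
all $z$, on a neighbourhood of the endpoints.
\end{proposition}

\begin{proof}
We may assume that $I=[-1,1]$ and $H\ge0$. Fix $c$ with
\[
0<6c<\min\{H'(-1),-H'(1)\}.
\]
We first create two inflection points at height $c$, and then slide them down to height
$0$.
\medskip

\noindent{\bf Claim 1.} {\em There is a transition, equal to $H$ near $\pm1$, from a
function $P_0$ with $P_0''<0$ on $(-1,1)$ to a function $P_1$ with the following
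properties: $P_1(\pm\frac12)=c$, the zeros of $P_1''$ at $\pm\frac12$ are simple, and on
$(-1,1)$ the function $P_1''$ has the sign of $\frac12-|x|$.}

\begin{proof}[Proof of Claim 1]
Lemma \ref{concave} gives a smooth $P$ on $I$ which equals $H$ near $\pm1$, equals $c$ for
$|x|\le\frac23$, and satisfies $P''<0$ for $\frac23<|x|<1$. Indeed, on $[\frac23,1]$ the
required inequalities are $0>-3c>H'(1)$, and the left side is similar.

Choose a smooth $t:[0,1]\to[-1,\frac32]$ which equals $-1$ on $[0,\frac12]$ and $\frac32$
near $1$. Let $b(z)$ be the solution of
\[
b''=-\tfrac16\,t\,t''
\]
on $[\frac14,1]$ which equals $-\frac5{16}$ near $1$. Extend it smoothly to $[0,1]$ so that
it is constant near $0$. Take a smooth $\chi$, compactly supported in $(-1,1)$, with
$\chi=1$ for $|x|\le\frac34$. For small $\delta>0$ set
\[
K=P(x)+\delta\chi(x)\big(-x^4+t(z)x^2+b(z)\big).
\]
For $|x|\le\frac34$ we have
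\[
K_{xx}=P''-12\delta\,(x^2-t/6).
\]
Since $t/6\le\frac14$, this is negative for $\frac12<|x|\le\frac34$. If $\delta$ is small
then $K_{xx}<0$ also for $\frac34\le|x|<1$, because $P''$ is bounded away from $0$ on the
part of the support of $\chi$ which lies there. So the zeros of $K_{xx}$ with $|x|<1$ are
the points where $x^2=t(z)/6$. They satisfy $|x|\le\frac12$ and $z>\frac12$, and near each
of them
\[
K_{zz}=\delta\,t''\,(x^2-t/6)=-\tfrac1{12}\,t''\,K_{xx}.
\]
Near $x=\pm1$ we have $K_{zz}=0$. Hence $K$ is a transition. Its initial function has
negative second derivative on $(-1,1)$. For $|x|\le\frac23$ its final function is
$c+\delta(-x^4+\frac32x^2-\frac5{16})$, which equals $c$ at $\pm\frac12$.
\end{proof}

\noindent{\bf Claim 2.} {\em There is a transition, equal to $H$ near $\pm1$, from a
function $L_0$ having the properties listed for $P_1$ to a wave with nodes
$\pm\frac13,\pm1$.}

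\begin{proof}[Proof of Claim 2]
Lemma \ref{concave} gives a smooth $L$ on $I$ which equals $H$ near $\pm1$ and satisfies
\[
L=6c\,(|x|-\tfrac13)\quad\text{for }\tfrac14\le|x|\le\tfrac23,
\]
with $L''>0$ for $|x|<\frac14$ and $L''<0$ for $\frac23<|x|<1$. On $[\frac23,1]$ the
required inequalities are $6c>-6c>H'(1)$, and the left side is similar. On
$[-\frac14,\frac14]$ we apply the lemma to $-L$, with $6c>0>-6c$.

Let $\sigma=\frac12-\frac16\theta(z)$. Take a smooth $\chi$, compactly supported in
$\{0<|x|<1\}$, with $\chi=1$ for $\frac18\le|x|\le\frac34$. For small $\delta>0$ set
\[
K=L(x)+\delta\chi(x)\,(\sigma(z)-|x|)^3 .
\]
For $\frac18\le|x|\le\frac34$ we have $K_{xx}=L''+6\delta(\sigma-|x|)$, which has the sign
of $\sigma-|x|$. On the rest of $(-1,1)$ it has the sign of $L''$, provided $\delta$ is
small. So the zeros of $K_{xx}$ with $|x|<1$ are the points where $|x|=\sigma(z)$. Near them
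$L''=0$, and
\[
K_{zz}=\Big(\sigma'^2+\tfrac12\sigma''\,(\sigma-|x|)\Big)K_{xx}.
\]
Again $K_{zz}=0$ near $x=\pm1$, so $K$ is a transition. Its initial function has the
required properties, since $L(\pm\frac12)=c$.

The second derivative of its final function $L_1$ vanishes exactly at $\pm\frac13,\pm1$,
and these zeros are simple. The function $L_1$ itself vanishes at the same four points. By
strict concavity or convexity between them, these are its only zeros, they are simple, and
$L_1$ and $L_1''$ have opposite signs elsewhere. So $-L_1''/L_1$ is smooth and positive.
\end{proof}

By Lemma \ref{fixed} there are transitions from $H$ to $P_0$ and from $P_1$ to $L_0$, both
equal to $H$ near $\pm1$. Concatenating the four transitions proves the proposition.
\end{proof}

\section{A compactly supported solution}\label{sec-solution}

In this section we solve (\ref{planar}).

\begin{proposition}\label{solution}
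Let $Q=(-1,1)^2$. There are functions $K$ and $m$ on $\R^2$, both vanishing outside $Q$,
such that:
\begin{enumerate}
\item $K\in C^4$, and $m\in C^{1,\gamma}$ for every $\gamma<1$;
\item $K_{zz}=mK_{xx}$;
\item $K_{xx}\neq0$ almost everywhere in $Q$.
\end{enumerate}
\end{proposition}

We assemble $K$ from rescaled copies of four fixed transitions. All estimates then follow
by scaling.

\subsection{A sequence of waves}

The points $0$ and $\pm(1-2^{-i})$, $i\ge1$, divide $(-1,1)$ into compact intervals, which
we call the intervals of {\em generation} $0$. The intervals of generation $j+1$ are
obtained by trisecting those of generation $j$. The lengths of two adjacent intervals of
the same generation have ratio $\frac12$, $1$ or $2$.

Give alternating signs to the intervals of generation $0$. When an interval is trisected,
let its outer thirds keep its sign and give its middle third the opposite sign. Then the
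signs alternate in every generation.

For an endpoint $p$ of an interval of generation $j$, let $\ell_j(p)$ be the length of the
shorter of the two intervals of that generation which meet at $p$. The {\em type} of an
interval $[a,b]$ of generation $j$ and length $w$ is
\[
(\lambda,\mu)=\big(\ell_j(a)/w,\ \ell_j(b)/w\big)\in\{\tfrac12,1\}^2 .
\]
Its three thirds have types $(\lambda,1)$, $(1,1)$ and $(1,\mu)$.

By Lemma \ref{concave}, for each of the four types we can fix a non-negative arch
$h_{\lambda\mu}$ on $[0,1]$ which equals $\lambda^5\sin(x/\lambda)$ near $0$ and
$\mu^5\sin((1-x)/\mu)$ near $1$. On an interval $[a,b]$ as above, define
\[
H_j(x)=\pm\,w^5\,h_{\lambda\mu}\Big(\frac{x-a}{w}\Big),
\]
using the sign of the interval. On both sides of an endpoint $p$, and close to it, $H_j$ is
given by one and the same formula $\pm\ell^5\sin((x-p)/\ell)$, where $\ell=\ell_j(p)$. So
$H_j$ is a wave on $(-1,1)$.

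On the same interval $[a,b]$ we have $H_{j+1}(x)=\pm w^5h^*_{\lambda\mu}((x-a)/w)$, where
$h^*_{\lambda\mu}$ is given on the three thirds of $[0,1]$ by
\[
3^{-5}h_{\lambda1}(3x),\qquad -3^{-5}h_{11}(3x-1),\qquad 3^{-5}h_{1\mu}(3x-2).
\]
Thus $h^*_{\lambda\mu}$ is a wave which depends only on the type.

\subsection{Passing from one generation to the next}

For each type, fix a transition $T_{\lambda\mu}$ from $h_{\lambda\mu}$ to $h^*_{\lambda\mu}$
as follows. During $0\le z\le\frac12$, apply Proposition \ref{split} to $h_{\lambda\mu}$.
The result is a wave with the same nodes and signs as $h^*_{\lambda\mu}$. During
$\frac12\le z\le1$, pass from it to $h^*_{\lambda\mu}$ by Lemma \ref{fixed}. Let
$m_{\lambda\mu}$ be the coefficient of $T_{\lambda\mu}$. For $x$ near $0$ and $1$ we have
\begin{equation}\label{ends}
T_{\lambda\mu}=(1-\vartheta(z))\,h_{\lambda\mu}+\vartheta(z)\,h^*_{\lambda\mu},
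\end{equation}
where $\vartheta(z)$ is $0$ for $z\le\frac12$ and $\theta(2z-1)$ for $z\ge\frac12$. Note
that $\vartheta$ is the same for all four types.

On each interval $[a,b]$ of generation $j$, put
\[
K_j(x,z)=\pm\,w^5\,T_{\lambda\mu}\Big(\frac{x-a}{w},z\Big).
\]

\begin{lemma}\label{generation}
The function $K_j$ is a transition from $H_j$ to $H_{j+1}$ on $(-1,1)$. Over $[a,b]$ its
coefficient is $w^2\,m_{\lambda\mu}((x-a)/w,z)$.
\end{lemma}

\begin{proof}
Over the interior of each interval this follows by rescaling. Near an endpoint, on both
sides of it, (\ref{ends}) gives $K_j=(1-\vartheta)H_j+\vartheta H_{j+1}$. So $K_j$ is smooth
there. The waves $H_j$ and $H_{j+1}$ have the same sign near that common node, so the proof
of Lemma \ref{fixed} shows that the coefficient is smooth there as well.
\end{proof}

\subsection{Proof of Proposition \ref{solution}}

Let
\[
z_j=1-\frac1{j+1},\qquad \tau_j=z_{j+1}-z_j=\frac1{(j+1)(j+2)}\qquad(j\ge0).
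\]
For $|x|<1$ and $z_j\le|z|\le z_{j+1}$, set
\[
K(x,z)=K_j\big(x,(|z|-z_j)/\tau_j\big).
\]
By Lemma \ref{generation}, $K$ is smooth in $Q$ and satisfies $K_{zz}=mK_{xx}$ there, with
$m$ smooth. On each horizontal line in $Q$ the function $K_{xx}$ has only countably many
zeros, which gives (3). Extend $K$ and $m$ by zero. It remains to prove (1), since (2) then
holds on the whole plane.

By a {\em cell} we mean the product of an interval of generation $j$ with one of the
intervals $\pm[z_j,z_{j+1}]$. Its width $w$ is at most $\frac12 3^{-j}$. Fix $\gamma<1$.
Since $\tau_j^{-1}$ grows only polynomially in $j$,
\begin{equation}\label{tau}
\tau_j^{-1}\le Cw^{-1}\qquad\text{and}\qquad \tau_j^{-2}\le Cw^{\gamma-1}.
\end{equation}
Here and below, $C$ is independent of the cell. On the cell, $K$ is $\pm w^5$ times a
rescaled copy of one of the four functions $T_{\lambda\mu}$, and $m$ is $w^2\tau_j^{-2}$
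times the corresponding copy of $m_{\lambda\mu}$. Each differentiation contributes a factor
$w^{-1}$ or $\tau_j^{-1}$. So (\ref{tau}) gives
\begin{equation}\label{bounds}
|D^rK|\le Cw^{5-r}\quad(0\le r\le4),\qquad
|D^rm|\le Cw^{1+\gamma-r}\quad(0\le r\le2).
\end{equation}

The width of a cell is at most its distance from $\partial Q$. Indeed, the length of an
interval of generation $0$ equals its distance from $\{-1,1\}$, and
$\frac123^{-j}\le1-z_{j+1}$. It follows from (\ref{bounds}) that $K\in C^4(\R^2)$ and
$m\in C^1(\R^2)$, with all these derivatives vanishing outside $Q$.

Finally, we check that $Dm$ is H\"older continuous. The widths of two cells which touch
differ by a factor of at most $6$, and by (\ref{tau}) the height of a cell is at least a
constant multiple of its width. So there is $c_0>0$ such that a disc of radius $c_0w$,
centred in a cell of width $w$, is covered by the cells which touch that cell.

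Let $p,p'\in\R^2$ lie in cells of widths $w\ge w'$, where points outside $Q$ are assigned
width $0$. If $|p-p'|\ge c_0w$, then
\[
|Dm(p)-Dm(p')|\le Cw^\gamma\le C|p-p'|^\gamma .
\]
Otherwise the bound on $D^2m$ applies along the segment from $p$ to $p'$, and
\[
|Dm(p)-Dm(p')|\le Cw^{\gamma-1}|p-p'|\le C|p-p'|^\gamma .
\]
This proves the proposition.\qed

\section{The main theorem}\label{sec-main}

Fix $n=2k+1\ge3$ and $0<\gamma<1$. We first construct a pair of maps which differ from $R$
only in the compact set
\[
E=\{(y,z)\in\C^k\times\R:\ 1\le|y|^{2k}\le2,\ 0\le z\le1\}.
\]

\begin{proposition}\label{block}
For every $\epsilon>0$ there are maps $F,G:\R^n\to\R^n$ which satisfy Clauses (1) and (4)
of Theorem \ref{main}, equal $R$ outside $E$, and differ almost everywhere in $E$.
\end{proposition}

\begin{proof}
After an affine change in each variable, Proposition \ref{solution} gives a solution
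$(K^0,m^0)$ of (\ref{planar}) for the square $(0,1)^2$. For an integer $N\ge1$ and
$\delta>0$, put
\[
K(v,\zeta)=\delta\sum_{j=0}^{N-1}K^0\big(N(v-1)-j,\zeta\big),\qquad
m(v,\zeta)=N^{-2}\sum_{j=0}^{N-1}m^0\big(N(v-1)-j,\zeta\big).
\]
The summands live on disjoint strips. So $K$ and $m$ vanish outside
$S=(1,2)\times(0,1)$, we have $K_{vv}\neq0$ almost everywhere in $S$, and
\begin{equation}\label{equation}
K_{\zeta\zeta}=mK_{vv}.
\end{equation}
Moreover $\|m\|_{C^{1,\gamma}}\le CN^{\gamma-1}$. By choosing first $N$ and then $\delta$,
we can make $\|m\|_{C^{1,\gamma}}$ and $\|K\|_{C^4}$ as small as we wish.

The map
\begin{equation}\label{change}
(v,\zeta)\mapsto(v,z),\qquad z=\zeta-K_{v\zeta}(v,\zeta),
\end{equation}
is then a diffeomorphism of $\R^2$. It is $C^2$-close to the identity and equals the
identity outside $S$. From now on we regard $\zeta$ as a function of $(v,z)$. The function
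$m$ and the partial derivatives of $K$ are always evaluated at $(v,\zeta(v,z))$.

Let $\psi=K_v-\frac12K_{v\zeta}^2$, a $C^2$ function of $(v,z)$. By (\ref{change}),
\[
d\psi=K_{vv}\,dv+K_{v\zeta}\,d\zeta-K_{v\zeta}\,dK_{v\zeta}=K_{vv}\,dv+K_{v\zeta}\,dz .
\]
Substituting $v=|y|^{2k}$, we obtain a $C^2$ function on $\R^n$, supported in $E$, with
\begin{equation}\label{gradient}
\nabla\psi=(a\,y,\ \zeta-z),\qquad\text{where}\quad a=2k\,v^{1-1/k}K_{vv}.
\end{equation}

Let $e=K_{\zeta\zeta}/v$, and let $g(s)=((1-s)^{1/k}-1)/s$, which is smooth near $s=0$.
Define
\[
\alpha=\frac{m\,g(e)}{4k\,v^{2-1/k}}-\frac a2,\qquad \beta=\sqrt{1-\alpha^2},
\]
with the understanding that $a=e=\alpha=0$ outside $S$. By (\ref{equation}) we have
$e=ma/(2k\,v^{2-1/k})$. Therefore
\begin{equation}\label{modulus}
(\alpha+a)^2+\beta^2=1+2\alpha a+a^2=1+e\,g(e)=(1-e)^{1/k}.
\end{equation}
The two maps are
\[
G(y,z)=\big((\alpha+i\beta)\,y,\ z\big),\qquad
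F(y,z)=\big((\alpha+a+i\beta)\,y,\ \zeta\big).
\]
Both equal $R$ outside $E$. The functions $\alpha$, $a$, $\beta-1$ and $\zeta-z$ are as
small in $C^{1,\gamma}$ as we wish, so Clause (4) holds.

By (\ref{gradient}) we have $F-G=\nabla\psi$, and hence $\curl F=\curl G$. Also $a\ne0$
almost everywhere in $E$, because (\ref{change}) maps $S$ diffeomorphically onto itself and
$(y,z)\mapsto(v,z)$ is a submersion near $E$. So $F\neq G$ almost everywhere in $E$.

It remains to compute the determinants in $E$. Since $|\alpha+i\beta|=1$, Lemma
\ref{jacobian} gives $\det DG=1$. By (\ref{modulus}),
\[
|\alpha+a+i\beta|^{2k}\,v=(1-e)\,v=v-K_{\zeta\zeta}.
\]
Applying Lemma \ref{jacobian} again, and computing in the coordinates $(v,\zeta)$, we get
\[
\det DF=\frac{\partial(v-K_{\zeta\zeta},\ \zeta)}{\partial(v,\zeta)}\bigg/
\frac{\partial(v,\ \zeta-K_{v\zeta})}{\partial(v,\zeta)}
=\frac{1-K_{v\zeta\zeta}}{1-K_{v\zeta\zeta}}=1. \qedhere
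\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\epsilon<1$. The set $E$ is compact and has positive measure. By the
Vitali covering theorem, there are pairwise disjoint sets
$E_j=c_j+\rho_jE\subseteq\Omega$, $j\ge1$, with $\rho_j>0$, which cover almost all of
$\Omega$. For each $j$ take maps $F_j,G_j$ from Proposition \ref{block}, and put
\[
f_j(x)=\rho_j\,(F_j-R)\Big(\frac{x-c_j}{\rho_j}\Big),\qquad
g_j(x)=\rho_j\,(G_j-R)\Big(\frac{x-c_j}{\rho_j}\Big).
\]
We choose $F_j,G_j$ so close to $R$ that $f_j$ and $g_j$ have $C^{1,\gamma}$ norm less than
$2^{-j-1}\epsilon$. Let
\[
F=R+\sum_j f_j,\qquad G=R+\sum_j g_j .
\]
Both series converge in $C^{1,\gamma}$, and their $j$-th terms are supported in $E_j$.
Clauses (2), (3) and (4) follow.

At a point $x\in E_j$, the matrices $DF$ and $DG$ are the values of $DF_j$ and $DG_j$ at
$(x-c_j)/\rho_j$. At a point in none of the $E_j$, both matrices equal $R$. This gives
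Clause (1). Finally, $F$ and $G$ differ from a rotation by maps with Lipschitz constant
less than $1$, so they are diffeomorphisms of $\R^n$.
\end{proof}

In the last proof we may choose between $f_j$ and $g_j$ independently for each $j$. The
curl does not depend on these choices, so we also obtain the following.

\begin{corollary}
Let $n\ge3$ be odd and $0<\gamma<1$. Every $C^{1,\gamma}$ neighbourhood of $R$ contains
continuum many volume preserving diffeomorphisms of $\overline B$ which equal $R$ on
$\partial B$ and all have the same curl.
\end{corollary}

\subsection{Concluding remarks}

The maps of Theorem \ref{main} are smooth on an open set of full measure, but the
construction does not give bounded second derivatives. We do not know whether a pair as in
the Question can be smooth on $\overline B$. Our maps are neither real-analytic nor curl
free, so the problems in \cite[Section 9]{JC} about those two classes are not settled here.

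\begin{thebibliography}{9}

\bibitem{CL} X. Chen and G. Liao, {\em New variational method of grid generation with
prescribed Jacobian determinant and prescribed curl}, preprint, 2015.

\bibitem{Ho} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators
II}, Springer, 1983.

\bibitem{JC} {\em Maps with prescribed Jacobian determinant and curl: uniqueness,
stability and counterexamples}, preprint, arXiv:2612.27286, 2026.

\bibitem{Mi} K. Miller, {\em Nonunique continuation for uniformly parabolic and elliptic
equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch.
Rational Mech. Anal. 54 (1974), 105--117.

\bibitem{Pl} A. Pli\'s, {\em On non-uniqueness in Cauchy problem for an elliptic second
order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 11
(1963), 95--100.

\bibitem{ZCCL} Z. Zhou, X. Chen, X. Cai and G. Liao, {\em Uniqueness of transformation
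based on Jacobian determinant and curl-vector}, preprint, 2017.

\end{thebibliography}

\end{document}
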